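\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Nt}{\widetilde{\mathbb{N}}}
\newcommand{\Is}{\mathcal{I}^\star}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\textsc{A Short Proof of the Non-Central Limit Theorem for Level Curves of Time-Dependent Spherical Random Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marinucci, Rossi and Vidotto showed that, for an isotropic Gaussian field on the sphere with long memory in time, the time-integrated length of a level curve is governed by its second Wiener chaos and has a composite Rosenblatt limit. We give a short, self-contained proof. The monopole of the field acts as an independent random shift of the level, so the coarea formula gives both the square integrability of the length and its mean under a deterministic perturbation of the field. A second-order Taylor expansion of that mean identifies the first two chaoses, and dominated convergence disposes of all the others, which are never computed. The proof also covers the case where infinitely many multipoles share the longest memory, and it corrects two constants in the original statement.
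\end{abstract}

\section{Background and notation}

Limit theorems for the length of Gaussian level curves are usually proved by expanding the length in Hermite polynomials of the field and its gradient. This method was developed for growing domains in \cite{KL01} and for high-frequency eigenfunctions in \cite{MPRW16}; see \cite{Wig22} for a survey. After their work on the excursion area \cite{MRV21}, Marinucci, Rossi and Vidotto \cite{MRV} applied it to spherical fields observed over a long time interval. Their main theorem is a non-central limit theorem under long memory.

The aim of this paper is to prove that theorem without the expansion in the field and its gradient. We use no result of \cite{MRV} or \cite{MRV21}. Our tools are the coarea formula, Lebesgue's differentiation theorem, textbook facts on Gaussian variables and Hermite polynomials, and the method of moments.

\subsection{Time-dependent spherical random fields}

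Let $\Sp$ be the unit sphere with its area measure $dx$. Write $P_\ell$ for the Legendre polynomials and $\{Y_{\ell m}\}$ for a real orthonormal basis of spherical harmonics, so that $-\Delta Y_{\ell m}=\lambda_\ell Y_{\ell m}$ with $\lambda_\ell=\ell(\ell+1)$. The standard Gaussian density is $\phi$, and $H_0=1$, $H_1(z)=z$, $H_2(z)=z^2-1,\dots$ are the Hermite polynomials.

\begin{condition}\label{A1}
The field $Z=\{Z(x,t):x\in\Sp,\ t\in\R\}$ is centered and Gaussian, has unit variance and $C^1$ sample paths, and is isotropic in space and stationary in time:
\[
\E[Z(x,t)Z(y,s)]=\sum_{\ell\ge0}\frac{2\ell+1}{4\pi}\,C_\ell(t-s)\,P_\ell(\langle x,y\rangle).
\]
\end{condition}

Put $\Nt=\{\ell:C_\ell(0)>0\}$ and $J=\{(\ell,m):\ell\in\Nt,\ |m|\le\ell\}$. By the addition formula, the normalized harmonic coefficients
\[
\xi_{\ell m}(t)=C_\ell(0)^{-1/2}\int_{\Sp}Z(x,t)Y_{\ell m}(x)\,dx,\qquad(\ell,m)\in J,
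\]
are independent stationary Gaussian processes with unit variance and covariance $\rho_\ell(\tau)=C_\ell(\tau)/C_\ell(0)$. The coefficients with $\ell\notin\Nt$ vanish a.s. By invariance under the rotations fixing $x$, the spatial gradient $\nabla Z(x,t)$ is independent of $Z(x,t)$ and has the law of $\sigma_1N$. Here $N$ is a standard Gaussian vector in the tangent plane, and
\[
\sigma_1^2=\sum_{\ell}\frac{2\ell+1}{4\pi}\,C_\ell(0)\,\frac{\lambda_\ell}{2}<\infty .
\]

\subsection{Time dependence properties}

Set $g_b(\tau)=(1+|\tau|)^{-b}$ for $0<b<1$, and $g_1(\tau)=(1+|\tau|)^{-\gamma}$ for a fixed $\gamma\ge2$.

\begin{condition}\label{A2}
We have $C_0(0)>0$, and there are exponents $\beta_\ell\in(0,1]$ such that
\[
\lim_{\tau\to\infty}\ \sup_{\ell\in\Nt}\Big|\frac{\rho_\ell(\tau)}{g_{\beta_\ell}(\tau)}-1\Big|=0 .
\]
The minimum $\beta=\min\{\beta_\ell:\ell\in\Nt,\ \ell\ge1\}$ exists. We write $\Is=\{\ell\in\Nt:\beta_\ell=\beta\}$.
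\end{condition}

Both assumptions are in force throughout. All of their content, including $C_0(0)>0$, belongs to the standing hypotheses of \cite{MRV}, where $\beta$ is called $\beta_{\ell^\star}$. They imply that $\sigma_1>0$ and that, for a constant $K\ge1$ independent of $\ell$ and $\tau$,
\begin{equation}\label{decay}
|\rho_\ell(\tau)|\le\min\big(1,K|\tau|^{-\beta_\ell}\big),\qquad
\lim_{\tau\to\infty}\tau^{\beta_\ell}\rho_\ell(\tau)=1\quad\text{if }\beta_\ell<1 .
\end{equation}

\section{Main Results}

\subsection{The average boundary length process}

For a continuous function $f$ on $\Sp$ and $v\in\R$, let $\Lambda_v(f)$ be the length, that is, the one-dimensional Hausdorff measure, of $f^{-1}(v)$. Fix a level $u\in\R$ and define
\[
\cL_u(t)=\Lambda_u(Z(\cdot,t)),\qquad
\cC_T(u)=\int_0^T\big(\cL_u(t)-\E[\cL_u(t)]\big)\,dt,\qquad
\widetilde{\cC}_T(u)=\frac{\cC_T(u)}{\sqrt{\Var\cC_T(u)}} .
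\]
Measurability is checked in Appendix \ref{app-meas} and square integrability in Lemma \ref{lem-L2}. We write $X[q]$ for the projection of $X\in L^2(\Omega)$ onto the $q$-th Wiener chaos of $Z$.

\subsection{Statement of main results}

\begin{definition}\label{def-R}
Let $0<\beta<\frac12$ and $\sigma(\beta)=\sqrt{(1-2\beta)(1-\beta)/2}$. The standard Rosenblatt law with parameter $\beta$ is the centered law whose cumulant of order $n\ge2$ is
\begin{equation}\label{cum}
2^{n-1}(n-1)!\,\sigma(\beta)^n\int_{[0,1]^n}\prod_{i=1}^n|s_i-s_{i+1}|^{-\beta}\,ds,\qquad s_{n+1}:=s_1 .
\end{equation}
\end{definition}

This law has variance one. It is classical that it is also the law of the double Wiener--It\^o integral taken as the definition in \cite{MRV}; see \cite{VT13}. Let $X_{\ell m}$ be independent variables with this law. The sum $\sum_{m=-\ell}^{\ell}X_{\ell m}$ is the composite Rosenblatt variable $V_{2\ell+1}(1,\dots,1;\beta)$ of \cite{MRV}. Finally, set
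\[
\kappa=\sigma_1\sqrt{\frac\pi2}\,\phi(u),\qquad
d_\ell=C_\ell(0)\Big\{(u^2-1)+\frac{\lambda_\ell}{2\sigma_1^2}\Big\},\qquad
v^\star=\sum_{\ell\in\Is}(2\ell+1)\,d_\ell^2 .
\]
The last sum is finite because $\sum_\ell(2\ell+1)|d_\ell|<\infty$.

\begin{theorem}\label{main}
Suppose that $2\beta<\min(\beta_0,1)$. For every $u\in\R$,
\begin{equation}\label{chaos2}
\cC_T(u)[2]=\frac\kappa2\sum_{(\ell,m)\in J}d_\ell\int_0^TH_2(\xi_{\ell m}(t))\,dt,
\end{equation}
and
\begin{equation}\label{var}
\lim_{T\to\infty}\frac{\Var\cC_T(u)}{T^{2-2\beta}}
=\lim_{T\to\infty}\frac{\Var(\cC_T(u)[2])}{T^{2-2\beta}}
=\frac{\sigma_1^2\pi}{4}\,\phi^2(u)\,\frac{v^\star}{(1-2\beta)(1-\beta)} .
\end{equation}
If $v^\star>0$, then as $T\to\infty$ we have $\Var\cC_T(u)\sim\Var(\cC_T(u)[2])$,
\begin{equation}\label{dom}
\widetilde{\cC}_T(u)-\frac{\cC_T(u)[2]}{\sqrt{\Var\cC_T(u)}}\longrightarrow0\quad\text{in }L^2(\Omega),
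\end{equation}
and, whether $\Is$ is finite or infinite,
\begin{equation}\label{law}
\widetilde{\cC}_T(u)\overset{d}{\longrightarrow}\sum_{\ell\in\Is}\frac{d_\ell}{\sqrt{v^\star}}\sum_{m=-\ell}^{\ell}X_{\ell m}.
\end{equation}
\end{theorem}

This is the main theorem of \cite{MRV}, with two hypotheses removed: the finiteness of $\Is$ in \eqref{law}, and the existence of a second smallest exponent $\beta_\ell$. The next two remarks explain the other differences. They refer to the arXiv text of July 2022; we have not compared its formulas with those of the journal version.

\begin{remark}[The constants]
In \cite{MRV} the limiting variance and $v^\star$ contain $(2\ell+1)^2$ in place of $2\ell+1$. The extra factor arises in the last step of the computation of $\Var(\cC_T(u)[2])$, where the denominator of $\iint P_\ell(\langle x,y\rangle)^2\,dx\,dy=(4\pi)^2/(2\ell+1)$ is dropped. Moreover, the scalar limit (Lemma \ref{lem-R} below) is normalized there by a constant $a(\beta)$ in place of $\sigma(\beta)$. After these two corrections the statements agree. As a check, the limit in \eqref{law} has variance one.
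\end{remark}

\begin{remark}[The cancellation levels]
Since the $\lambda_\ell$ are distinct, $v^\star=0$ exactly when $\Is=\{\ell^\star\}$ and $u^2=1-\lambda_{\ell^\star}/(2\sigma_1^2)$. These levels are tacitly excluded in \cite{MRV}: the theorem there divides by $\sqrt{v^\star}$, and the levels are discussed separately after it.

The exclusion is necessary. Take $\Nt=\{0,1,2\}$, give each multipole variance $\frac13$, and let $\rho_\ell(\tau)=(1+\tau^2)^{-\gamma_\ell/2}$ with $(\gamma_0,\gamma_1,\gamma_2)=(\frac23,\frac14,2)$. Then $2\beta<\beta_0$, $\sigma_1^2=\frac43$, and $v^\star=0$ at $u=\frac12$. At this level, Proposition \ref{prop-low} and \eqref{orth} below show that the first chaos of $\cC_T(u)$ has variance of exact order $T^{4/3}$. The second has variance $O(T)$, and the sum of the others has variance $O(T^{5/4})$. So the second chaos is negligible and the limit is Gaussian.
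\end{remark}

\subsection{Structure of the paper}

Section \ref{sec-disc} relates the argument to earlier work. The proof is in Section \ref{sec-proofs}: we treat the first two moments of the length in Section \ref{sec-mom} and its chaos expansion in Section \ref{sec-chaos}, and we conclude in Section \ref{sec-end}. The Appendix deals with measurability. The short-memory central limit theorem that is also stated in \cite{MRV} is not considered here.

\section{Discussion}\label{sec-disc}

\subsection{A comparison with the original proof}

The proof in \cite{MRV} has three substantial parts, each of which is replaced here.

\begin{itemize}
\item \emph{Square integrability.} In \cite{MRV} this rests on the regularity of level sets, the two-point Kac--Rice formula and the continuity of the second moment in the level. Here the monopole averages over the level, so only almost every level matters. The coarea formula and a regression on one Gaussian variable then suffice.

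\item \emph{The chaos expansion.} In \cite{MRV} every chaos is computed, through an $L^2$ approximation of the length and the Hermite coefficients of the Dirac mass and the Euclidean norm. Here only two chaoses are computed, and both are read off a formula for the mean.

\item \emph{The higher chaoses.} In \cite{MRV} they are bounded through the diagram formula, the space-time covariances of $(Z,\nabla Z)$, estimates from \cite{MRV21} and a combinatorial summation over the order. Here the expansion is in the independent processes $\xi_{\ell m}$. The time covariance is then diagonal, and Parseval's identity provides the summability.
\end{itemize}

\subsection{A comparison with the related literature}

The third step is an instance of the reduction principle of Taqqu \cite{Ta75} and Dobrushin and Major \cite{DM79}, extended to Gaussian vectors in \cite{Ar94}. The closest work on this step is that of D\"uker, Ruiz-Medina and Zoubouloglou \cite{DRZ26}, which builds on \cite{DZ24}. They too expand a functional of a Hilbert space-valued Gaussian process in Hermite polynomials of its coordinates, and they apply this to spherical excursion areas. We claim no novelty for that idea. Their theorem is in discrete time, under hypotheses on spectral densities, and it takes the square integrability and the Hermite coefficients of the functional as inputs. It therefore does not contain Theorem \ref{main}. Non-central limits for pointwise functions of space-time fields are obtained in \cite{RM26}.

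Simpler forms of the chaos expansion of nodal volumes appear in \cite{MRT23,ST25}. They still expand in the field and its gradient. In \cite{ST25}, which assumes $C^2$ paths, variances are reduced to expectations of products of four Hermite polynomials and are bounded order by order. General results on the moments of the measure of level sets can be found in \cite{AAL23,AL19}.

Our other steps also have antecedents. Ibragimov and Zaporozhets \cite{IZ11} add a Gaussian constant to a function in order to deduce the coarea formula from a mean-area formula, and Lemma \ref{lem-mean} runs that argument backwards. Conditioning on one Gaussian coordinate is used for level crossings in \cite{Cai26}. Lemma \ref{lem-L2} adapts Berman's criterion for square-integrable local times \cite{Be69,GH80}. Recovering chaos coefficients from the means of shifted fields is the principle behind Stroock's formula \cite{St87} and the $S$-transform \cite{Ja97}. Lemma \ref{lem-R} and its proof by cumulants go back to \cite{Ro61,Ta75}. Our contribution is to combine these devices through the monopole, so that the geometric part of the theorem reduces to the two short lemmas that follow.

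\section{Proofs of the main results}\label{sec-proofs}

\subsection{The first two moments}\label{sec-mom}

The coarea formula \cite[Theorem 3.2.22]{Fe69} states that, for $f\in C^1(\Sp)$ and Borel $\psi\ge0$,
\begin{equation}\label{coarea}
\int_\R\psi(v)\Lambda_v(f)\,dv=\int_{\Sp}\psi(f(x))\,|\nabla f(x)|\,dx .
\end{equation}
Write $Z(\cdot,0)=U+F$, where $U=\sqrt{C_0(0)/4\pi}\;\xi_{00}(0)$ is the monopole. The random constant $U$ is independent of the field $F$, and it has a bounded density $p$ because $C_0(0)>0$. Since $\Lambda_u(U+f)=\Lambda_{u-U}(f)$, integrating over $U$ gives
\begin{equation}\label{mono}
\E\big[\Lambda_u(Z(\cdot,0)+h)^k\big]=\E\int_\R p(u-v)\,\Lambda_v(F+h)^k\,dv
\end{equation}
for $k=1,2$ and every deterministic $h\in C^1(\Sp)$.

\begin{lemma}\label{lem-mean}
For every $h\in C^1(\Sp)$,
\[
\E\big[\Lambda_u(Z(\cdot,0)+h)\big]=\int_{\Sp}\phi(u-h(x))\;\E|\sigma_1N+\nabla h(x)|\,dx .
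\]
\end{lemma}

\begin{proof}
By \eqref{mono} and \eqref{coarea}, the left side equals
\[
\int_{\Sp}\E\big[p(u-h(x)-F(x))\,|\nabla F(x)+\nabla h(x)|\big]\,dx .
\]
The vector $\nabla F(x)=\nabla Z(x,0)$ is uncorrelated with $Z(x,0)$ and with $U$, hence independent of $F(x)$. The expectation therefore factorizes. Finally, $z\mapsto\E[p(z-F(x))]$ is the continuous density of $U+F(x)=Z(x,0)$, which is $\phi$.
\end{proof}

\begin{lemma}\label{lem-L2}
We have $\E[\cL_u(0)^2]<\infty$.
\end{lemma}

\begin{proof}
By \eqref{mono} and the boundedness of $p$, it is enough to show that $\E\int_\R\Lambda_v(F)^2\,dv<\infty$. By \eqref{coarea}, the function $v\mapsto\Lambda_v(F)$ is integrable, and its average over $[v,v+\varepsilon]$ is
\[
M_\varepsilon(v)=\frac1\varepsilon\int_{\Sp}\one_{\{v\le F(x)\le v+\varepsilon\}}\,|\nabla F(x)|\,dx .
\]
Lebesgue's differentiation theorem gives $M_\varepsilon(v)\to\Lambda_v(F)$ for almost every $v$ as $\varepsilon\to0$.

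Put $D=F(x)-F(y)$. The set of $v$ for which $[v,v+\varepsilon]$ contains both $F(x)$ and $F(y)$ has measure at most $\varepsilon\one_{\{|D|\le\varepsilon\}}$. Using $2ab\le a^2+b^2$ and the symmetry in $x,y$, we obtain
\begin{equation}\label{Meps}
\int_\R M_\varepsilon(v)^2\,dv\le\frac1\varepsilon\iint\one_{\{|D|\le\varepsilon\}}\,|\nabla F(x)|^2\,dx\,dy .
\end{equation}

Fix any $\ell\ge1$ in $\Nt$. Keeping only this multipole,
\[
\Var D\ge\frac{2\ell+1}{2\pi}\,C_\ell(0)\,\big(1-P_\ell(\langle x,y\rangle)\big).
\]
The polynomial $1-P_\ell$ is positive on $(-1,1)$, and its zeros at $\pm1$ are at most simple because $|P_\ell'(\pm1)|=\lambda_\ell/2$. Since $\langle x,y\rangle$ is uniformly distributed on $[-1,1]$ under normalized area, it follows that $\iint(\Var D)^{-1/2}\,dx\,dy<\infty$.

For $y\ne\pm x$, write $\nabla F(x)=Dw+W$, where $w$ is a deterministic vector and $W$ is centered and independent of $D$. Conditioning on $\{|D|\le\varepsilon\}$ leaves $W$ unchanged and can only decrease the mean of $D^2$. Hence
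\[
\E\big[\one_{\{|D|\le\varepsilon\}}|\nabla F(x)|^2\big]
\le\mathbb{P}(|D|\le\varepsilon)\;\E|\nabla F(x)|^2
\le\frac{2\sigma_1^2\,\varepsilon}{\sqrt{\Var D}} .
\]
Fatou's lemma and \eqref{Meps} now give
\[
\E\int_\R\Lambda_v(F)^2\,dv\le2\sigma_1^2\iint\frac{dx\,dy}{\sqrt{\Var D}}<\infty.\qedhere
\]
\end{proof}

\subsection{The Wiener chaos expansion}\label{sec-chaos}

Let $\alpha=(\alpha_{\ell m})$ range over the finitely supported multi-indices on $J$, and let $e_{\ell m}$ be the unit multi-indices. Write $|\alpha|=\sum\alpha_{\ell m}$, $\alpha!=\prod\alpha_{\ell m}!$ and
\[
H_\alpha(\xi(t))=\prod_{(\ell,m)}H_{\alpha_{\ell m}}(\xi_{\ell m}(t)),\qquad
\rho(\tau)^\alpha=\prod_{(\ell,m)}\rho_\ell(\tau)^{\alpha_{\ell m}} .
\]
The length $\cL_u(t)$ is a Borel function, the same for every $t$, of the independent standard Gaussian variables $\xi(t)=(\xi_{\ell m}(t))$. By Lemma \ref{lem-L2} it has an orthogonal expansion
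\begin{equation}\label{exp}
\cL_u(t)=\sum_\alpha c_\alpha H_\alpha(\xi(t)),\qquad\sum_\alpha\alpha!\,c_\alpha^2=\E[\cL_u(0)^2]<\infty ,
\end{equation}
whose coefficients do not depend on $t$. The term indexed by $\alpha$ lies in the chaos of order $|\alpha|$.

For jointly Gaussian standard variables $X,Y$, one has $\E[H_j(X)H_k(Y)]=\delta_{jk}\,k!\,\E[XY]^k$. Since the processes $\xi_{\ell m}$ are independent, this gives
\begin{equation}\label{orth}
\E\big[H_\alpha(\xi(t))H_{\alpha'}(\xi(s))\big]=\delta_{\alpha\alpha'}\;\alpha!\;\rho(t-s)^\alpha .
\end{equation}

\subsubsection{The first and second chaotic projections}

\begin{proposition}\label{prop-low}
We have $c_{e_{00}}=\kappa u\sqrt{4\pi C_0(0)}$ and $c_{2e_{\ell m}}=\kappa d_\ell/2$. Every other $c_\alpha$ with $|\alpha|\in\{1,2\}$ is zero.
\end{proposition}

\begin{proof}
Fix a finitely supported $\theta\in\R^J$ and put $h=\sum\theta_{\ell m}\sqrt{C_\ell(0)}\,Y_{\ell m}$. Adding $sh$ to $Z(\cdot,0)$ translates $\xi(0)$ by $s\theta$. The translated law has density
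\[
e^{s\langle\theta,\xi\rangle-s^2|\theta|^2/2}=\sum_\alpha\frac{s^{|\alpha|}\theta^\alpha}{\alpha!}H_\alpha(\xi)
\]
with respect to the original one, the series converging in $L^2$. Taking the inner product with \eqref{exp}, we get
\begin{equation}\label{gen}
\E\big[\Lambda_u(Z(\cdot,0)+sh)\big]=\sum_\alpha c_\alpha\,\theta^\alpha s^{|\alpha|},\qquad s\in\R .
\end{equation}

We now expand the left side by Lemma \ref{lem-mean}. As $z\to0$ and $w\to0$,
\begin{align*}
\phi(u-z)&=\phi(u)\Big(1+uz+\frac{u^2-1}{2}z^2\Big)+O(|z|^3),\\
\E|N+w|&=\E\big[|N|e^{\langle w,N\rangle-|w|^2/2}\big]=\sqrt{\frac\pi2}\Big(1+\frac{|w|^2}{4}\Big)+O(|w|^3).
\end{align*}
The second line uses the rotation invariance of $N$, together with $\E|N|=\sqrt{\pi/2}$ and $\E|N|^3=3\sqrt{\pi/2}$. Thus \eqref{gen} equals
\[
\kappa\int_{\Sp}\Big(1+suh+\frac{s^2}{2}\Big\{(u^2-1)h^2+\frac{|\nabla h|^2}{2\sigma_1^2}\Big\}\Big)dx+O(|s|^3).
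\]
We have $\int h=\sqrt{4\pi C_0(0)}\,\theta_{00}$, $\int h^2=\sum C_\ell(0)\theta_{\ell m}^2$ and $\int|\nabla h|^2=\sum\lambda_\ell C_\ell(0)\theta_{\ell m}^2$. Comparing the coefficients of $s$ and $s^2$ gives
\[
\sum_{|\alpha|=1}c_\alpha\theta^\alpha=\kappa u\sqrt{4\pi C_0(0)}\,\theta_{00},\qquad
\sum_{|\alpha|=2}c_\alpha\theta^\alpha=\frac\kappa2\sum_{(\ell,m)}d_\ell\,\theta_{\ell m}^2 .
\]
As $\theta$ is arbitrary, the claim follows.
\end{proof}

By stationarity, the series \eqref{exp} converges in $L^2(\Omega)$ uniformly in $t$, so it can be integrated term by term over $[0,T]$. Proposition \ref{prop-low} then gives \eqref{chaos2}.

\subsubsection{The remainder}

Let $B$ be the set of all $\alpha\neq0$ with $c_\alpha\ne0$, except the $2e_{\ell m}$ with $\ell\in\Is$. Then $\cC_T(u)=S_T+R_T$, where
\[
S_T=\frac\kappa2\sum_{\ell\in\Is}\sum_{m=-\ell}^{\ell}d_\ell\int_0^TH_2(\xi_{\ell m}(t))\,dt,\qquad
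R_T=\sum_{\alpha\in B}c_\alpha\int_0^TH_\alpha(\xi(t))\,dt .
\]

\begin{proposition}\label{prop-rem}
If $2\beta<\min(\beta_0,1)$, then $\E[R_T^2]=o(T^{2-2\beta})$.
\end{proposition}

\begin{proof}
By \eqref{orth},
\[
\E[R_T^2]=\int_0^T\!\!\int_0^Tr(t-s)\,dt\,ds\le2T\int_0^T|r(\tau)|\,d\tau,\qquad
r(\tau)=\sum_{\alpha\in B}\alpha!\,c_\alpha^2\,\rho(\tau)^\alpha .
\]
Note that $\beta_\ell\ge\beta$ for every $\ell\in\Nt$, including $\ell=0$. By Proposition \ref{prop-low}, an index $\alpha\in B$ is of one of three kinds, and for $\tau\ge1$ the bound \eqref{decay} gives
\[
|\rho(\tau)^\alpha|\le
\begin{cases}
K\tau^{-\beta_0}&\text{if }\alpha=e_{00},\\
K^2\tau^{-2\beta_\ell}&\text{if }\alpha=2e_{\ell m}\text{ with }\ell\notin\Is,\\
K^3\tau^{-3\beta}&\text{if }|\alpha|\ge3 .
\end{cases}
\]
In the last case we keep three factors and bound the others by $1$. In each case $\tau^{2\beta}|\rho(\tau)^\alpha|$ is at most $K^3$ and tends to $0$. Since $\sum\alpha!\,c_\alpha^2<\infty$, dominated convergence gives $r(\tau)=o(\tau^{-2\beta})$. As $r$ is bounded and $2\beta<1$, we conclude that $\int_0^T|r|=o(T^{1-2\beta})$.
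\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec-end}

It remains to treat $S_T$, which is a sum of independent terms. For $\ell\in\Is$, put
\[
X_T^{\ell m}=\sigma(\beta)\,T^{\beta-1}\int_0^TH_2(\xi_{\ell m}(t))\,dt .
\]
The next lemma is classical \cite{Ro61,Ta75,DM79}; we include a proof in continuous time for completeness.

\begin{lemma}\label{lem-R}
Let $2\beta<1$. Then $\Var X_T^{\ell m}\le K^2$ for all $T$. As $T\to\infty$, $\Var X_T^{\ell m}\to1$ and $X_T^{\ell m}\overset{d}{\to}X_{\ell m}$.
\end{lemma}

\begin{proof}
The variable $X_T^{\ell m}$ is centered. By the cumulant formula for Gaussian quadratic forms and the substitution $t_i=Ts_i$, its cumulant of order $n\ge2$ is
\[
2^{n-1}(n-1)!\,\sigma(\beta)^n\int_{[0,1]^n}\prod_{i=1}^nT^\beta\rho_\ell\big(T(s_i-s_{i+1})\big)\,ds .
\]
By \eqref{decay}, the integrand converges almost everywhere to $\prod_i|s_i-s_{i+1}|^{-\beta}$, and its modulus is at most $K^n$ times this product. The integral of the product is at most $(2/(1-2\beta))^{n/2}$: separate the factor $|s_n-s_1|^{-\beta}$ by Cauchy--Schwarz, and then integrate one variable at a time.

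So every cumulant converges to \eqref{cum}, and the case $n=2$ gives both assertions on the variance. The limiting cumulants are at most $(n-1)!\,c^n$ for a constant $c$. The limit law is therefore determined by its moments, and the method of moments applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Formula \eqref{chaos2} was obtained above. Write
\[
S_T=\frac{\kappa\,T^{1-\beta}}{2\sigma(\beta)}\,Q_T,\qquad
Q_T=\sum_{\ell\in\Is}d_\ell\sum_{m=-\ell}^{\ell}X_T^{\ell m}.
\]
The variables $X_T^{\ell m}$ are independent, so Lemma \ref{lem-R} gives
\begin{equation}\label{QT}
\Var Q_T\to v^\star,\qquad Q_T\overset{d}{\longrightarrow}\sum_{\ell\in\Is}d_\ell\sum_{m=-\ell}^{\ell}X_{\ell m}.
\end{equation}
This is immediate when $\Is$ is finite. In general, the terms with $\ell>L$, in $Q_T$ and in the limit, have total variance at most $K^2\sum_{\ell>L}(2\ell+1)d_\ell^2$. This bound does not depend on $T$ and tends to $0$ as $L\to\infty$, so \eqref{QT} follows by truncation.

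Since $S_T$ lies in the second chaos, we have $\cC_T(u)-S_T=R_T$ and $\cC_T(u)[2]-S_T=R_T[2]$. By Proposition \ref{prop-rem}, both differences are $o(T^{1-\beta})$ in $L^2(\Omega)$. Hence both limits in \eqref{var} equal
\[
\frac{\kappa^2v^\star}{4\sigma(\beta)^2}=\frac{\sigma_1^2\pi}{4}\,\phi^2(u)\,\frac{v^\star}{(1-2\beta)(1-\beta)} .
\]
If $v^\star>0$, this limit is positive, which gives the equivalence of the two variances and \eqref{dom}. It also gives $\widetilde{\cC}_T(u)-Q_T/\sqrt{v^\star}\to0$ in $L^2(\Omega)$, and \eqref{law} follows from \eqref{QT}.
\end{proof}

\appendix

\section{Measurability issues}\label{app-meas}

The length $\Lambda_v(f)$ is the increasing limit, as $\delta\downarrow0$, of the infimum of $\sum_i\operatorname{diam}O_i$ over countable covers of $f^{-1}(v)$ by open sets of diameter less than $\delta$. By compactness, $|f-v|$ is bounded away from zero outside such a cover. The same cover therefore serves for all pairs close to $(v,f)$ in $\R\times C(\Sp)$. So each infimum is upper semicontinuous, and $(v,f)\mapsto\Lambda_v(f)$ is Borel. In particular, $\cL_u(t)$ is jointly measurable in $(\omega,t)$, and the uses of Fubini's theorem above are justified.

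The Borel $\sigma$-field of $C(\Sp)$ is generated by the point evaluations. Each value $f(x)$ is the Abel sum of the spherical harmonic series of $f$, so this $\sigma$-field is also generated by the harmonic coefficients. Thus $\Lambda_u(f)$ is a fixed Borel function of the coefficients of $f$, as used in Section \ref{sec-chaos}.

\begin{thebibliography}{99}
\small

\bibitem{Ar94} M.~A. Arcones, Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors, \emph{Ann. Probab.} 22 (1994), 2242--2274.

\bibitem{AAL23} D. Armentano, J.-M. Aza\"is and J.~R. Le\'on, On a general Kac--Rice formula for the measure of a level set, arXiv:2304.07424.

\bibitem{AL19} J.-M. Aza\"is and J.~R. Le\'on, Necessary and sufficient conditions for the finiteness of the second moment of the measure of level sets, arXiv:1905.12342.

\bibitem{Be69} S.~M. Berman, Local times and sample function properties of stationary Gaussian processes, \emph{Trans. Amer. Math. Soc.} 137 (1969), 277--299.

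\bibitem{Cai26} C. Cai, Limit-cycle statistics on GFF/GMC-driven random surfaces, arXiv:2612.05944.

\bibitem{DM79} R.~L. Dobrushin and P. Major, Non-central limit theorems for non-linear functionals of Gaussian fields, \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 27--52.

\bibitem{DRZ26} M.-C. D\"uker, M.~D. Ruiz-Medina and P. Zoubouloglou, A Dobrushin--Major--Taqqu theorem for Hilbert space-valued random variables, arXiv:2611.06011.

\bibitem{DZ24} M.-C. D\"uker and P. Zoubouloglou, Breuer--Major theorems for Hilbert space-valued random variables, arXiv:2405.11452.

\bibitem{Fe69} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{GH80} D. Geman and J. Horowitz, Occupation densities, \emph{Ann. Probab.} 8 (1980), 1--67.

\bibitem{IZ11} I. Ibragimov and D. Zaporozhets, On random surface area, arXiv:1102.3509.

\bibitem{Ja97} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

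\bibitem{KL01} M.~F. Kratz and J.~R. Le\'on, Central limit theorems for level functionals of stationary Gaussian processes and fields, \emph{J. Theoret. Probab.} 14 (2001), 639--672.

\bibitem{MPRW16} D. Marinucci, G. Peccati, M. Rossi and I. Wigman, Non-universality of nodal length distribution for arithmetic random waves, \emph{Geom. Funct. Anal.} 26 (2016), 926--960.

\bibitem{MRT23} D. Marinucci, M. Rossi and A.~P. Todino, Laguerre expansion for nodal volumes and applications, arXiv:2312.09962.

\bibitem{MRV21} D. Marinucci, M. Rossi and A. Vidotto, Non-universal fluctuations of the empirical measure for isotropic stationary fields on $\Sp\times\R$, \emph{Ann. Appl. Probab.} 31 (2021), 2311--2349.

\bibitem{MRV} D. Marinucci, M. Rossi and A. Vidotto, Fluctuations of level curves for time-dependent spherical random fields, \emph{Ann. H. Lebesgue} 7 (2024), 583--620; arXiv:2207.13028.

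\bibitem{Ro61} M. Rosenblatt, Independence and dependence, \emph{Proc. Fourth Berkeley Sympos. Math. Statist. Probab.}, Vol.~II (1961), 431--443.

\bibitem{RM26} M.~D. Ruiz-Medina, Noncentral limit results for spatiotemporal random fields on manifolds and beyond, arXiv:2602.11307.

\bibitem{ST25} M. Stecconi and A.~P. Todino, New chaos decomposition of Gaussian nodal volumes, arXiv:2505.22350.

\bibitem{St87} D.~W. Stroock, Homogeneous chaos revisited, \emph{S\'eminaire de Probabilit\'es XXI}, Lecture Notes in Math. 1247, Springer, 1987, 1--7.

\bibitem{Ta75} M.~S. Taqqu, Weak convergence to fractional Brownian motion and to the Rosenblatt process, \emph{Z. Wahrsch. Verw. Gebiete} 31 (1975), 287--302.

\bibitem{VT13} M.~S. Veillette and M.~S. Taqqu, Properties and numerical evaluation of the Rosenblatt distribution, \emph{Bernoulli} 19 (2013), 982--1005.

\bibitem{Wig22} I. Wigman, On the nodal structures of random fields -- a decade of results, arXiv:2206.10020.

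\end{thebibliography}

\end{document}
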